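\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\D{\mathcal{D}}
\def\eps{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[QC implies QI]{Quasiconformally equivalent Lie groups are quasiisometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Motivation}

Does the quasiconformal (QC) type of a space with many isometries determine its quasiisometry (QI) type? The question is studied in \cite{FLDNGOP} for \emph{geodesic Lie groups}, i.e.\ connected Lie groups with a left-invariant Riemannian, subRiemannian or subFinsler distance. It is shown there that every QC homeomorphism is a QI, except in the \emph{liminal} case, where the volume of large balls grows like $r^Q$, $Q$ being the Hausdorff dimension. The exception is real, as QC self-maps of $\R^n$ show. One may still hope that QC equivalent liminal groups are QI, by means of another map. This is proven in \cite{FLDNGOP} for nilpotent groups. The general case is left open, and further work on it is announced.

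P.~Pansu and F.~Tripaldi \cite{PT} have found rigidity in the liminal case. They use conformal cohomology in degree $2$ to show that certain pairs of liminal manifolds with cocompact isometry groups are not QC. The invariant they compute is also a QI invariant.

We show that the hope is justified: among geodesic Lie groups, and among liminal spaces with cocompact isometry groups, \emph{every} QI invariant is a QC invariant.

\subsection{Results}

\begin{theorem}\label{lie}
Any two QC equivalent geodesic Lie groups are QI.
\end{theorem}

Call a metric space \emph{cocompact} if it is proper, geodesic, and its isometry group acts cocompactly. A metric measure space has uniformly locally $Q$-bounded geometry (ul$Q$bg) if Ahlfors $Q$-regularity and a $(1,Q)$-Poincar\'e inequality hold uniformly on small balls, see \cite{FLDNGOP}. Cocompact Riemannian and equiregular subRiemannian manifolds are examples.

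\begin{theorem}\label{liminal}
Let $Q>1$. Let $X$ and $Y$ be cocompact ul$Q$bg spaces in which the volume of balls of radius $r$ is comparable to $r^Q$ for all $r$. If $X$ and $Y$ are QC equivalent, then they are QI.
\end{theorem}

This applies to the products $N\times S^{Q-m}$, where $N$ is a simply connected nonabelian nilpotent Lie group of dimension $m$ and growth degree $Q$. If two such products are QC equivalent, the nilpotent groups have isomorphic associated Carnot groups \cite{P89} and isomorphic Lie algebra cohomology rings \cite{Sh,Sa,GK}. The Riemannian examples of \cite{PT} are a special case.

Both theorems follow from a statement in which no measure appears. A homeomorphism $f$ is \emph{quasisymmetric} (QS) if, for some homeomorphism $\eta$ of $[0,+\infty)$,
$$
d(x,x')\le t\,d(x,x'')\implies d(f(x),f(x'))\le\eta(t)\,d(f(x),f(x'')).
$$
A space is \emph{locally doubling} if its unit balls are doubling metric spaces, with a common constant.

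\begin{theorem}\label{qs}
If two locally doubling cocompact spaces are QS equivalent, then they are QI.
\end{theorem}

The main step requires no isometries at all. A Carnot group is \emph{rigid} if its polynomial contact vector fields form a finite dimensional space.

\begin{theorem}\label{main}
Let $X$ be a geodesic space which is QI to a simply connected nilpotent Lie group. If $X$ is QS equivalent to a rigid Carnot group $G$, then $X$ is QI to $G$. If $X$ is cocompact, there is a homeomorphism $X\to G$ which is both QS and a QI.
\end{theorem}

\subsection{The strategy}

We rely on the following known results.

\begin{fact}\label{fact}\mbox{}
\begin{enumerate}
\item (\cite{Lo,Br}) A compactly generated locally compact group of polynomial growth is QI to a simply connected nilpotent Lie group. Hence so is every doubling cocompact space.
\item (\cite{P83,Br}) The asymptotic cones of a simply connected nilpotent Lie group are biLipschitz to its associated Carnot group.
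\item (\cite{P89,HK}) A QS homeomorphism $g$ between Carnot groups of dimension $>1$ is absolutely continuous on almost every horizontal line. At almost every point, its blow-ups converge to a graded isomorphism $Dg$, and its volume derivative equals $|\det Dg|$.
\item (Theorem 1.2 in \cite{LDX}) Assume that the first layer of a Carnot group $G$ has a proper nonzero subspace invariant under all graded automorphisms. Then every $\eta$-QS homeomorphism of $G$ is the composition of a dilation and a $K$-biLipschitz map, where $K=K(G,\eta)$.
\item (\cite{T,DR,OW}) A Carnot group is rigid unless some nonzero element $\xi$ of its complexified first layer has $\operatorname{rank}(\ad_\xi)\le1$.
\end{enumerate}
\end{fact}

A QS map which is not a QI can be rescaled into a QS map $f:X\to G$ onto a Carnot group. By Fact \ref{fact}, only the case where $G$ is rigid causes difficulty. A conjecture of X.~Xie predicts that QS self-maps of such a group are biLipschitz, and this would be enough when $X$ is cocompact. See \cite{CO} for smooth maps and \cite{KMX} for nonrigid groups. We neither use nor prove that conjecture, and we do not claim that $f$ itself is a QI. Instead, we find arbitrarily large balls of $X$ on which $f$ is uniformly a QI up to a dilation, and we pass to a limit.

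These balls are located where the large scale distortion of $f$ is \emph{largest}. There, $f$ is nearly affine at the top scale, and we show that it stays so down to a bounded scale. A first failure would produce a nonaffine QS self-map of $G$ whose distortion is maximal at infinity. A maximum principle (Proposition \ref{max}) says that there is no such map.

Several ingredients have older relatives. That a nearly extremal derivative forces a map to be nearly affine is used in \cite{Pr} and \cite{BK}. Our decay estimate follows the compactness method of \cite{AL}. Weak contact vector fields on rigid groups are used in \cite{Au,Le} to study $C^1$ contact maps. Rescaling QS maps into weak tangents is standard, see \cite{BoK}.

\subsection{Lie group case}

Geodesic Lie groups are cocompact and locally doubling. In dimension $>1$, QC homeomorphisms between them are globally QS (Theorem D in \cite{FLDNGOP}). In dimension $1$, the groups are lines and circles. Thus Theorem \ref{qs} implies Theorem \ref{lie}.

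\subsection{Metric measure space case}

Let $X$ be as in Theorem \ref{liminal}. It is doubling, hence QI to a nilpotent Lie group $N$. If $u$ is a function on $X$ with upper gradient $g$, its averages over small balls define a smooth function on $N$ whose gradient is bounded by local $L^Q$ averages of $g$. Therefore the local Poincar\'e inequality of $X$ and the global one of $N$ give a $(1,Q)$-Poincar\'e inequality on all balls of $X$. This is the discretization argument of \cite{CS}. The same holds for $Y$.

By Theorems 5.7 and 3.13 in \cite{HK}, the $Q$-regular spaces $X$ and $Y$ are Loewner and linearly locally connected. By Corollary 4.8 there, a QC homeomorphism between such unbounded spaces is QS provided it maps bounded sets to bounded sets, which follows from properness. Thus Theorem \ref{qs} implies Theorem \ref{liminal}.

\subsection{Organization of the paper}

Section \ref{reduction} deduces Theorem \ref{qs} from Theorem \ref{main}. The latter has three ingredients:
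\begin{itemize}
\item a stability estimate for contact vector fields, Section \ref{linear};
\item the decay of the distance to affine maps, Section \ref{excess};
\item the maximum principle, Section \ref{principle}.
\end{itemize}
They are put together in Section \ref{end}.

\section{Reduction to rigid Carnot targets}\label{reduction}

\subsection{The scale function}

Theorem \ref{qs} is trivial for compact spaces, so all spaces are now geodesic and unbounded. The \emph{scale function} of an $\eta$-QS homeomorphism $f:X\to Y$ is
$$
s_f(x)=\diam f(B(x,1)).
$$
If $d(x,x')\ge1$, then $s_f(x)\le2\eta(1)d(f(x),f(x'))$. Hence
\begin{equation}\label{inner}
B\big(f(x),s_f(x)/2\eta(1)\big)\subset f(B(x,1)).
\end{equation}
If $A\ni x$ and $1\le\diam A\le D$, then $\diam f(A)$ is comparable to $s_f(x)$, with constants depending on $\eta$ and $D$ (Proposition 10.8 in \cite{H}). In particular, $s_f$ takes comparable values at points a bounded distance apart.

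\begin{lemma}\label{scale}
If $s_f$ and $s_{f^{-1}}$ are bounded, or if $s_f$ and $1/s_f$ are bounded, then $f$ is a QI.
\end{lemma}

\begin{proof}
In both cases, using (\ref{inner}) in the second one, $f$ and $f^{-1}$ map balls of some fixed radius to uniformly bounded sets. Subdividing geodesics shows that both are coarsely Lipschitz.
\end{proof}

\subsection{Limits}\label{limits}

Let $f_n:(X_n,x_n)\to(Y_n,y_n)$ be pointed $\eta$-QS homeomorphisms with $s_{f_n}(x_n)$ bounded above and below. Then the $f_n$ and their inverses are uniformly bounded and equicontinuous on balls around the base points. So they induce an $\eta$-QS homeomorphism between the ultralimits. If $X$ is cocompact, every ultralimit of pointed spaces $(X,x_n)$ is isometric to $X$.

\begin{proposition}\label{dichotomy}
Let $f:X\to Y$ be a QS homeomorphism between locally doubling cocompact spaces. Either $f$ is a QI, or $X$ and $Y$ are QS equivalent to a Carnot group.
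\end{proposition}

\begin{proof}
Assume that $f$ is not a QI. By Lemma \ref{scale}, up to exchanging $X$ and $Y$, there are points with $s_n=s_f(x_n)\to\infty$. The sets $f(B(x_n,1))$ are uniformly doubling (Theorem 10.18 in \cite{H}). By (\ref{inner}) and cocompactness, every bounded subset of $Y$ embeds isometrically in one of them. So $Y$ is doubling, and its asymptotic cones are biLipschitz to a Carnot group. The maps $f:(X,x_n)\to(Y,d/s_n,f(x_n))$ induce a QS homeomorphism of $X$ onto such a cone.
\end{proof}

\subsection{Carnot targets}

Together with Proposition \ref{dichotomy}, the next statement proves Theorem \ref{qs}.

\begin{proposition}
A cocompact space $X$ which is QS equivalent to a Carnot group $G$ is QI to $G$.
\end{proposition}

\begin{proof}[Proof, assuming Theorem \ref{main}]
Let $f:X\to G$ be QS. Then $X$ is doubling, hence QI to a simply connected nilpotent Lie group $N$. Rescaling $f$ gives a QS homeomorphism of an asymptotic cone of $N$ onto $G$. By Fact \ref{fact}(2,3), $G$ is the Carnot group associated with $N$ (in dimension $1$ this is clear). If $G$ has step $\le2$, then $N$ is isomorphic to $G$ and we are done.

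Otherwise, write $\g=\g_1\oplus\cdots\oplus\g_s$ with $s\ge3$, and let
$$
W=\{\xi\in\g_1\,;\,[\xi,\g_2]=0\}.
$$
This is a proper subspace of $\g_1$, invariant under graded automorphisms.

Assume $W=0$. Let $\xi\in\g_1\otimes\mathbb{C}$ have $\operatorname{rank}(\ad_\xi)\le1$. Either $[\xi,\g_1]=0$ and $\xi$ is central, or the image of $\ad_\xi$ lies in the second layer. In both cases $[\xi,\g_2]=0$, so $\xi=0$. By Fact \ref{fact}(5), $G$ is rigid, and Theorem \ref{main} applies.

Assume $W\ne0$. For $\gamma\in\mathrm{Isom}(X)$, the maps $f\gamma f^{-1}$ are uniformly QS. By Fact \ref{fact}(4), $f\gamma f^{-1}$ multiplies distances by factors between $\lambda_\gamma/K$ and $K\lambda_\gamma$, for some $\lambda_\gamma>0$. It is not a strict contraction, for then all orbits of the isometry $\gamma$ would converge to one point. Neither is its inverse. So $1/K\le\lambda_\gamma\le K$, and $s_f(\gamma x)/s_f(x)$ lies in $[K^{-2},K^2]$. By cocompactness and Lemma \ref{scale}, $f$ is a QI.
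\end{proof}

\section{Contact vector fields}\label{linear}

\subsection{Notation}

From now on, $G$ is a rigid Carnot group with homogeneous dimension $Q$ and dilations $\delta_r$. We identify $G$ with $\g$ by the exponential map. We fix a Euclidean norm $|\cdot|$ on $\g$ making the layers orthogonal, and write $y_j$ for the component of $y$ in $\g_j$. Balls $B(x,r)\subset G$ are Carnot--Carath\'eodory balls, $B=B(0,1)$, and $U$ is an open coordinate box centered at $0$ with $\bar U\subset B$. The horizontal gradient is denoted by $\nabla$.

Let $L$ be the group of graded automorphisms. A map is \emph{affine} if it has the form $y\mapsto a\,\theta(y)$ with $a\in G$ and $\theta\in L$. It is a \emph{similarity} if $\theta$ is a dilation. The \emph{displacement} of a map $h:G\to G$ is
$$
\phi_h(y)=y^{-1}h(y)\in\g.
$$

Vector fields are viewed as maps $\phi:G\to\g$, by left translation. Such a field is contact if and only if $\D\phi=0$, where
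$$
\D\phi=\big((\xi\phi+[\xi,\phi])_j\big)_{\xi,\;j\ge2}
$$
and $\xi$ runs through a basis of left-invariant horizontal fields. A field has \emph{degree $k$} if each $\phi_j$ is homogeneous of degree $j+k$. Polynomial contact fields split into contact fields of pure degree. Those of negative degree span the right-invariant fields $y\mapsto\Ad_y^{-1}a$, and those of degree $0$ form the Lie algebra of $L$ \cite{T}. Together, they span the \emph{affine fields}.

A contact field with $\nabla\phi_1=0$ is right-invariant. Indeed, after subtracting a right-invariant field, $\phi(0)=0$, and then $\phi_1,\phi_2,\ldots$ vanish one after the other.

\subsection{Stability}

\begin{lemma}\label{stability}
There exist $m$ and $C$ with the following property. If $\phi$ and $\D\phi$ belong to $L^1(U)$, there is a polynomial contact field $v$ such that, for all $\psi\in C_c^\infty(U)$,
$$
\Big|\int(\phi-v)\psi\Big|\le C\,\|\D\phi\|_{L^1(U)}\|\psi\|_{C^m}.
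$$
In particular, a continuous field on $G$ with $\D\phi=0$ in the sense of distributions is polynomial.
\end{lemma}

\begin{proof}
Left-invariant differential operators $P$ from $\g$-valued to scalar functions form a graded module $\mathcal{M}$ over the enveloping algebra: a derivative of homogeneous order $i$ of a component of $\phi_j$ has degree $i-j$. The pairing $(P,\phi)\mapsto P\phi(0)$ puts $\mathcal{M}_k$ in duality with polynomial fields of degree $k$. Let $\mathcal{I}$ be the graded submodule generated by the components of $\D$. The annihilator of $\mathcal{I}_k$ is the space of contact fields of degree $k$. By rigidity, $\mathcal{I}_k=\mathcal{M}_k$ for large $k$.

A coordinate derivative $\partial^I$ is a combination, with polynomial coefficients, of left-invariant derivatives of homogeneous order $\ge|I|$. Hence there is an $\ell$ such that
$$
\partial^I\phi=P_I\D\phi\qquad\text{for }|I|=\ell,
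$$
where the $P_I$ are differential operators with polynomial coefficients. Let $m$ bound their orders.

If $\psi\in C_c^\infty(U)$ is orthogonal to polynomials of ordinary degree $<\ell$, integrating in one variable at a time gives $\psi=\sum_{|I|=\ell}\partial^I\psi_I$, with $\psi_I\in C_c^\infty(U)$ and $\|\psi_I\|_{C^m}\le C\|\psi\|_{C^m}$. So $|\int\phi\psi|\le C\|\D\phi\|_{L^1}\|\psi\|_{C^m}$ for such $\psi$. Fix a finite dimensional complement of this space of test functions. Let $p$ be the polynomial field of ordinary degree $<\ell$ such that $\phi-p$ annihilates the complement. Then the required inequality holds with $p$ in place of $v$.

It follows that $\D p=O(\|\D\phi\|_{L^1})$ in the dual of $C_c^{m+1}(U)$. Since $p$ ranges in a finite dimensional space, it lies within $O(\|\D\phi\|_{L^1})$ of a polynomial contact field $v$. The last assertion follows by applying the inequality to dilates of $\phi$.
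\end{proof}

\section{Distance to affine maps}\label{excess}

\subsection{Rescaled charts}

Let $N$ be a simply connected nilpotent Lie group with associated Carnot group $G$, and let $d_N$ be a left-invariant Riemannian distance. Splitting the descending central series, we view $N$ as $\g$ with a second group law $*$. By the Campbell--Hausdorff formula, for $r\ge1$,
\begin{equation}\label{bch}
y*_rz:=\delta_{1/r}(\delta_ry*\delta_rz)=yz+O(1/r)
\end{equation}
on bounded sets. The distances $d_N(\delta_ry,\delta_rz)/r$ converge locally uniformly to a Carnot--Carath\'eodory distance, and their balls of a given radius around $0$ are uniformly bounded \cite{P83,Br}. We use this limit distance on $G$.

Let $F:N\to G$ be any map. For $x\in N$ and $r\ge1$, put $F_{x,r}(y)=F(x*\delta_ry)$. Note that
\begin{equation}\label{chart}
F_{x*\delta_rz,\,\rho r}(y)=F_{x,r}(z*_r\delta_\rho y).
\end{equation}

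\begin{definition}
The \emph{excess} of $F$ at $(x,r)$ is
$$
E(x,r)=\inf\big\{\sup_B|\phi_{A^{-1}F_{x,r}}|\,;\,A\text{ affine}\big\}.
$$
\end{definition}

It does not change if $F$ is followed by an affine map.

\begin{lemma}\label{compare}
Fix a ball $B'\subset G$. If $\eps$ is small, $h$ is any map, $A,A'$ are affine, and both $A^{-1}h$ and $A'^{-1}h$ have displacement $\le\eps$ on $B'$, then $A'^{-1}A=\mathrm{id}+O(\eps)$ in the affine group.
\end{lemma}

\begin{proof}
$A'^{-1}A-\mathrm{id}$ is a polynomial map of bounded degree, which is $O(\eps)$ on the set $A^{-1}h(B')$. This set contains a small perturbation of a fixed finite set on which such polynomials are determined.
\end{proof}

When $E(x,r)$ is small, Lemma \ref{compare} shows that the infimum is attained. We choose a minimizer, and write it as $y\mapsto a\,\theta_{x,r}(\delta_ry)$ with $\theta_{x,r}\in L$. Suppose that $r/2\le r'\le r$, $d_N(x,x')\le r/4$, and that $\eps=E(x,r)+E(x',r')+1/r$ is small. By (\ref{bch}), (\ref{chart}) and Lemma \ref{compare},
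\begin{equation}\label{drift}
\theta_{x,r}^{-1}\theta_{x',r'}=1+O(\eps).
\end{equation}

\subsection{Decay}

\begin{lemma}\label{step}
There exist $\Lambda\ge2$ and $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$ and $r\ge\Lambda/\eps$. If
$$
E(x*\delta_rz,\rho r)\le\eps\quad\text{for all }z\in B(0,\Lambda),\ \rho\in[1/\Lambda,\Lambda],
$$
then $E(x,r)\le\eps/2$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(x_n,r_n)$ with $\Lambda=n$ and $\eps_n\to0$. Note that $1/r_n=o(\eps_n)$. Limits are taken along a nonprincipal ultrafilter. Let $A_n$ be a minimizer at $(x_n,r_n)$, $h_n=A_n^{-1}F_{x_n,r_n}$ and $\phi_n=\phi_{h_n}/\eps_n$.

Fix $z\in G$ and $\rho>0$. By assumption, (\ref{bch}) and (\ref{chart}), there are affine maps $T_n$ such that, for every $j$,
$$
|(\phi_{T_n^{-1}h_n})_j|\le(\rho^j+o(1))\eps_n\quad\text{on }B(z,\rho/2).
$$
Join $B(z,\rho/2)$ to $B$ by a finite chain of overlapping balls. Lemma \ref{compare}, applied along the chain, gives $T_n=\mathrm{id}+O(\eps_n)$. So $\phi_{T_n}/\eps_n$ converges to an affine field $w^{z,\rho}$, and $|(\phi_n-w^{z,\rho})_j|\le\rho^j+o(1)$ uniformly on $B(z,\rho/2)$. Since $z$ and $\rho$ are arbitrary, $\phi_n$ converges locally uniformly to a field $\phi$, and
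\begin{equation}\label{approx}
|(\phi-w^{z,\rho})_j|\le\rho^j\quad\text{on }B(z,\rho/2).
\end{equation}

Let us check that $\phi$ is contact. Fix $z$ and write $w^{z,\rho}(zy)=\Ad_y^{-1}a^\rho+\zeta^\rho(y)$, where $\zeta^\rho$ has degree $0$. Comparing (\ref{approx}) for $\rho$ and $2\rho$ and rescaling, we get $\|\zeta^\rho-\zeta^{2\rho}\|\le C$. Thus $\|\zeta^\rho\|=O(\log(1/\rho))$ for dyadic $\rho\to0$. Also $a^\rho_j=\phi_j(z)+O(\rho^j)$. Hence, for $y\in B(0,\rho/2)$,
$$
\phi_j(zy)=(\Ad_y^{-1}\phi(z))_j+O(\rho^j\log(1/\rho)).
$$
So $\phi$ is continuous. Taking $y=t\xi$ with $\xi\in\g_1$, we see that, for $j\ge2$, the derivative $\xi\phi_j$ exists everywhere and equals the continuous function $-[\xi,\phi]_j$. By Lemma \ref{stability}, $\phi$ is a polynomial contact field.

Letting $\rho\to\infty$ in (\ref{approx}) with $z=0$ shows that $\phi$ has no component of positive degree. So it is an affine field. Composing $h_n$ with its flow at time $-\eps_n$ gives $E(x_n,r_n)=o(\eps_n)$, a contradiction.
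\end{proof}

We fix $\eps_0$ so small that (\ref{drift}) applies whenever $\eps\le3\eps_0$, and put $r_0=\Lambda/\eps_0$.

\begin{definition}
A pair $(x,r)$ is \emph{flat} if $r\ge r_0$ and $E(x,r)\le\eps_0$.
\end{definition}

\begin{corollary}\label{decay}
There exist $\alpha\in(0,1]$ and $C$ with the following property. Let $T\ge1$. If all pairs $(y,\rho)$ with $d_N(x,y)\le Tr$ and $r/T\le\rho\le Tr$ are flat, then
$$
E(x,r)+1/r\le C\,T^{-\alpha}.
$$
\end{corollary}

\begin{proof}
Call the pairs appearing in the assumption of Lemma \ref{step} the neighbours of $(x,r)$. A pair reached from $(x,r)$ in at most $n$ moves to a neighbour has radius in $[\Lambda^{-n}r,\Lambda^nr]$ and center within $C_1\Lambda^nr$ of $x$, for some $C_1\ge1$. We may assume $T\ge C_1$. Take the largest $n$ with $C_1\Lambda^n\le T$.

Pairs reached in at most $n-k$ moves have radius $\ge\Lambda^kr_0\ge\Lambda2^k/\eps_0$. By Lemma \ref{step} and induction on $k$, their excess is $\le2^{-k}\eps_0$. So $E(x,r)\le2^{-n}\eps_0$. Also $r\ge T$. Take $\alpha=\log2/\log\Lambda$.
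\end{proof}

\section{A maximum principle for the distortion}\label{principle}

\subsection{Statement}

For $\theta\in L$, let $|\theta|$ be the Hilbert--Schmidt norm of its restriction to $\g_1$. The \emph{distortion}
$$
\kappa(\theta)=|\theta|^Q/|\det\theta|
$$
is unchanged when $\theta$ is composed with a dilation. The sets $\{|\theta|=1,\ \kappa(\theta)\le M\}$ are compact.

\begin{proposition}\label{max}
Let $h$ be a QS homeomorphism of the rigid Carnot group $G$, and let $\theta\in L$. Assume that
\begin{enumerate}
\item $\kappa(\theta\circ Dh)\le\kappa(\theta)$ almost everywhere;
\item there are $\gamma\in(0,1]$, $C$ and $r_1$ such that, for all $x\in G$ and $r\ge r_1$, the map $y\mapsto\delta_{1/r}(h(x)^{-1}h(x\,\delta_ry))$ has displacement $\le Cr^{-\gamma}$ on $B$.
\end{enumerate}
Then $h$ is a left translation.
\end{proposition}

The idea is as follows. Assumption (1) bounds the mean square of $Dh-1$ by linear averages of the displacement. Rigidity bounds these averages by the nonlinear term in the contact equation. At large scales, that term is much smaller than the mean square of $Dh-1$.

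\subsection{Proof of Proposition \ref{max}}

All radii below are large, and constants do not depend on centers or radii.

Follow the map in (2) with a left translation, chosen so that the displacement has mean zero on $B$. The equations for the translation are triangular with respect to the layers, and their solution is $O(r^{-\gamma})$. Call the resulting map $\tilde h$, and its displacement $\phi=\phi^{x,r}$. Then
\begin{equation}\label{sup}
\sup_B|\phi^{x,r}|\le Cr^{-\gamma}.
\end{equation}
Let $\beta(y)=\beta^{x,r}(y)=(Dh(x\,\delta_ry)-1)_{|\g_1}$. Differentiating $\tilde h(y)=y\exp\phi(y)$ along $\xi\in\g_1$ gives
$$
\xi+\beta\xi=e^{-\ad_\phi}\xi+\frac{1-e^{-\ad_\phi}}{\ad_\phi}\,\xi\phi,
\quad\text{i.e.}\quad
\xi\phi+[\xi,\phi]=\frac{\ad_\phi}{1-e^{-\ad_\phi}}\,\beta\xi.
$$
Therefore
\begin{equation}\label{pde}
\nabla\phi_1=\beta,\qquad|\D\phi|\le C|\phi||\beta|\quad\text{on }B.
\end{equation}
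Put
$$
e(x,r)=\|\phi^{x,r}\|_{L^2(B)},\quad b(x,r)=\|\beta^{x,r}\|_{L^2(B)},\quad b(r)=\sup_xb(x,r).
$$
By (1), $\int_B|D\tilde h|^Q\le C\,\mathrm{vol}(\tilde h(B))$, so $b(r)$ is bounded. In view of Fact \ref{fact}(3), (\ref{pde}) holds for the distributional derivatives. Covering a large ball by smaller ones gives
\begin{equation}\label{cover}
b(r')\le C\,b(r)\quad\text{for all }r'\ge r.
\end{equation}
Fix $\chi\in C_c^\infty(U)$ with $\chi\ge0$, $\chi(0)>0$ and $\int\chi=1$.

\subsubsection{First step}
Let $S(x,r)=\sum_{k\ge0}e(x,2^kr)\,b(x,2^kr)$. There is a right-invariant field $w$ such that, for all $\psi\in C_c^\infty(U)$,
\begin{equation}\label{weak}
\Big|\int(\phi^{x,r}-w)\psi\Big|\le C\,S(x,r)\|\psi\|_{C^m}.
\end{equation}

Indeed, by (\ref{pde}) and Lemma \ref{stability}, $\phi^{x,r}$ is within $Ce(x,r)b(x,r)$ of a polynomial contact field $v^r$, in the dual of $C^m_c(U)$. Let $p^r=\nabla v^r_1$. Since $\beta^{x,r}=\beta^{x,2r}\circ\delta_{1/2}$, both $p^r$ and $p^{2r}\circ\delta_{1/2}$ approximate $\beta^{x,r}$ in the dual of $C_c^{m+1}(U)$. They are polynomials of bounded degree, and $\delta_{1/2}U\subset U$. So
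$$
\sup_U|p^r|\le\sup_U|p^{2r}|+Ce(x,r)b(x,r)+Ce(x,2r)b(x,2r).
$$
By (\ref{sup}), $v^r\to0$ as $r\to\infty$. Summing, we get $\sup_U|p^r|\le CS(x,r)$. On the finite dimensional space of polynomial contact fields, the kernel of $v\mapsto\nabla v_1$ consists of the right-invariant fields. So $v^r$ is within $CS(x,r)$ of one of them.

\subsubsection{Second step}
For all $x$ and all large $R$,
\begin{equation}\label{gain}
e(x,R)\le CR^{-\gamma/2}\,b(R).
\end{equation}

Let $u(y)=h(y)_1-y_1$, so that $\phi_1^{y,r}(z)=u(y\,\delta_rz)/r+\text{constant}$. Take $r=\sqrt R$ and let $u_r(y)=\int u(y\,\delta_rz)\chi(z)\,dz$. If $\tilde\xi$ is the right-invariant field with value $\xi\in\g_1$ at $0$, then
$$
\xi u_r(y)=-\int\phi_1^{y,r}\,\tilde\xi\chi.
$$
The first component of a right-invariant field is constant, and $\int\tilde\xi\chi=0$. So (\ref{weak}) and (\ref{sup}) yield
$$
|\nabla u_r(y)|\le C\sum_{k\ge0}(2^kr)^{-\gamma}\,b(y,2^kr).
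$$
For every $\rho$, the quadratic mean of $y\mapsto b(y,\rho)$ over $B(x,R)$ is $\le Cb(R)$. This follows from (\ref{cover}) if $\rho\ge R$, and from Fubini's theorem and (\ref{cover}) if $\rho\le R$. Thus the quadratic mean of $\nabla u_r$ over $B(x,R)$ is $\le Cr^{-\gamma}b(R)$. That of $u-u_r$ is $\le Cr\,b(R)$, as one sees by integrating $\nabla u$ along horizontal paths of length $\le r$. The Poincar\'e inequality on $B$ \cite{J} gives
$$
\|\phi_1^{x,R}\|_{L^2(B)}\le C(r^{-\gamma}+r/R)\,b(R)\le CR^{-\gamma/2}b(R).
$$
For $j\ge2$, the same inequality, (\ref{pde}) and (\ref{sup}) give
$$
\|\phi_j^{x,R}\|_{L^2(B)}\le C\|\phi_{j-1}^{x,R}\|_{L^2(B)}+CR^{-\gamma}b(R).
$$
This proves (\ref{gain}). With (\ref{cover}), it implies that
\begin{equation}\label{S}
S(x,R)+e(x,R)^2\le CR^{-\gamma/2}\,b(R)^2.
\end{equation}

\subsubsection{Third step}
There is a constant $c\in(0,1)$ such that
\begin{equation}\label{cacc}
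b(x,cR)^2\le C\big(S(x,R)+e(x,R)^2\big).
\end{equation}

We work at $(x,R)$. By (1) and Bernoulli's inequality,
$$
|\det D\tilde h|\ge\Big(\frac{|\theta(1+\beta)|^2}{|\theta|^2}\Big)^{Q/2}\ge1+\lambda(\beta)+c_0|\beta|^2,
$$
where the linear form $\lambda$ and $c_0>0$ depend only on $\theta$. Since $\tilde h$ is injective, $\int_B(\chi\circ\tilde h)|\det D\tilde h|\le\int\chi$. Hence
$$
c_0\int_B(\chi\circ\tilde h)|\beta|^2\le\int_B(\chi-\chi\circ\tilde h)-\int_B(\chi\circ\tilde h)\,\lambda(\beta).
$$
On $B$, $\chi\circ\tilde h=\chi+d\chi(\phi)+O(|\phi|^2)$. So the right hand side equals
$$
-\int d\chi(\phi)-\int\chi\,\lambda(\nabla\phi_1)+O\big(e(x,R)^2+e(x,R)b(x,R)\big).
$$
Both integrals vanish if $\phi$ is replaced with a right-invariant field, since such a field preserves Haar measure and has constant first component. By (\ref{weak}), both are $O(S(x,R))$. Finally, by (\ref{sup}), $\chi\circ\tilde h$ is bounded below on a fixed ball $B(0,c)$. This proves (\ref{cacc}).

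\subsubsection{Conclusion}
By (\ref{cover}), (\ref{cacc}) and (\ref{S}),
$$
b(R)^2\le C\,b(cR)^2\le CR^{-\gamma/2}\,b(R)^2.
$$
So $b(R)=0$ for large $R$, i.e.\ $Dh=1$ almost everywhere. The map $y\mapsto h(y)y^{-1}$ then has vanishing horizontal derivatives, so it is constant. \qed

\section{Large balls with controlled scale function}\label{end}

We prove Theorem \ref{main}. Let $f:X\to G$ be QS and let $\iota:N\to X$ be a QI. As in Section \ref{reduction}, $G$ is the Carnot group associated with $N$. We apply Section \ref{excess} to $F=f\circ\iota$.

\subsection{Blow-downs of maximal distortion}

A \emph{blow-down} is a nonconstant locally uniform limit of maps $S_n\circ F_{x_n,r_n}$, where $r_n\to\infty$ and the $S_n$ are similarities. The QI $\iota$ induces uniformly biLipschitz homeomorphisms of asymptotic cones. So, by Subsection \ref{limits}, blow-downs are uniformly QS homeomorphisms of $G$. Moreover, a sequence $S_n\circ F_{x_n,r_n}$ subconverges to a blow-down as soon as it fixes $0$ and the images of some fixed ball have diameters bounded above and below.

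The set $\mathcal{F}$ of blow-downs is closed under nonconstant locally uniform limits. By (\ref{bch}) and (\ref{chart}), it is stable under composition with similarities on both sides. Hence it contains the differentials $Dg(y)\in L$ of its elements. By compactness, $\kappa$ attains its maximum $M$ on $\mathcal{F}\cap L$, at some $\theta_0$. Thus
\begin{equation}\label{M}
\kappa(Dg)\le M\quad\text{almost everywhere, for all }g\in\mathcal{F}.
\end{equation}

Fix pairs $(x_n,R_n)$ whose blow-down is $\theta_0$. For every fixed $T$, by (\ref{chart}) and Lemma \ref{compare},
\begin{equation}\label{top}
E(y,\rho)\to0\quad\text{and}\quad\kappa(\theta_{y,\rho})\to M,
\end{equation}
uniformly for $d_N(x_n,y)\le TR_n$ and $R_n/T\le\rho\le TR_n$.

\subsection{The stopping scale}

Let $\Omega_n(\rho)$ be the closed ball of $N$ with center $x_n$ and radius $R_n+\sqrt{\rho R_n}$. Define
$$
t_n=\sup\{\rho\in[1,R_n]\,;\,(y,\rho)\text{ is not flat for some }y\in\Omega_n(\rho)\}.
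$$
For large $n$, $t_n\ge r_0$. By (\ref{top}), $t_n/R_n\to0$. Let $\gamma=\alpha/3$.

\begin{lemma}\label{window}
For $y\in\Omega_n(2t_n)$ and $4t_n\le r\le r'\le R_n$,
\begin{align}
E(y,r)+1/r&\le C(t_n/r)^\gamma+C(r/R_n)^\gamma,\label{w1}\\
\|(\theta_{y,r'}^{-1}\theta_{y,r})^{\pm1}-1\|&\le C(t_n/r)^\gamma+C(r'/R_n)^\gamma.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
The pair $(y,r)$ is flat, so (\ref{w1}) is clear if $r\ge R_n/27$. Otherwise, let
$$
T=\min\big\{r/4t_n,\ \tfrac13(R_n/r)^{1/3}\big\}\ge1.
$$
Let $d_N(y,y')\le Tr$ and $r/T\le\rho\le Tr$. Then $4t_n\le\rho\le R_n$ and $(Tr)^2\le\rho R_n/27$. So
$$
d_N(x_n,y')\le R_n+\sqrt{2t_nR_n}+Tr\le R_n+\Big(\frac1{\sqrt2}+\frac1{\sqrt{27}}\Big)\sqrt{\rho R_n}.
$$
Thus $y'\in\Omega_n(\rho)$, and $(y',\rho)$ is flat. Corollary \ref{decay} gives (\ref{w1}).

To get (\ref{w2}), multiply the relations (\ref{drift}) over dyadic scales between $r$ and $r'$. By (\ref{w1}), the errors form two geometric series, whose sum is bounded by the right hand side of (\ref{w2}).
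\end{proof}

\begin{proposition}\label{bounded}
The sequence $t_n$ is bounded.
\end{proposition}

\begin{proof}
Assume that $t_n\to\infty$ along a subsequence. Choose nonflat pairs $(y_n,\rho_n)$ with $t_n/2\le\rho_n\le t_n$ and $y_n\in\Omega_n(\rho_n)$. Since $\rho_n\to\infty$,
\begin{equation}\label{bad}
E(y_n,\rho_n)>\eps_0.
\end{equation}
Let $\sigma_n=\sqrt{t_nR_n}$ and $\theta_n=\theta_{y_n,\sigma_n}$. Apply (\ref{w2}) with $r=\sigma_n$ and $r'=R_n/T$, use (\ref{top}), and let $T\to\infty$. This shows that $\kappa(\theta_n)\to M$. Up to extracting, $\hat\theta_n=\delta_{1/|\theta_n|}\theta_n$ converges to some $\theta\in L$ with $\kappa(\theta)=M$.

Fix $z\in G$ and $\rho\ge8$, and let $y'_n=y_n*\delta_{\rho_n}z$. Then $d_N(y_n,y'_n)=O(t_n)=o(\sigma_n)$, so $y'_n\in\Omega_n(2t_n)$ for large $n$. By (\ref{drift}) and (\ref{w1}), $\theta_n^{-1}\theta_{y'_n,\sigma_n}\to1$. Lemma \ref{window} then gives
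\begin{equation}\label{lim}
E(y'_n,\rho\rho_n)+\|\theta_n^{-1}\theta_{y'_n,\rho\rho_n}-1\|\le C\rho^{-\gamma}+o(1),
\end{equation}
where $C$ does not depend on $z$ and $\rho$. Consider the maps
$$
h_n=\delta_{1/\rho_n}\theta_n^{-1}\big(F(y_n)^{-1}F_{y_n,\rho_n}\big).
$$
Since $\hat\theta_nh_n$ is $F_{y_n,\rho_n}$ followed by a similarity, (\ref{lim}) with $z=0$ and one large $\rho$ shows that it subconverges to a blow-down $g$. Then $h_n$ converges to $h=\theta^{-1}g$.

By (\ref{M}), $h$ satisfies assumption (1) of Proposition \ref{max}. Passing to the limit in (\ref{lim}), using (\ref{chart}), we see that it satisfies assumption (2). So $h$ is a translation. This implies $E(y_n,\rho_n)\to0$, contradicting (\ref{bad}).
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Fix $K\ge4\sup t_n$ so large that all sets $\iota(y*\delta_KB)$ have diameter $\ge1$. These diameters are bounded, so $s_f(\iota(y))$ is comparable to $\diam F_{y,K}(B)$.

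Let $d_N(x_n,y)\le R_n/4$. Since $(y,K)$ is flat, $\diam F_{y,K}(B)$ is comparable to $K|\theta_{y,K}|$. The upper bound holds because $\theta\in L$ is $C|\theta|$-Lipschitz, and the lower bound follows by projecting to $\g_1$. By (\ref{w2}) and (\ref{drift}), $\theta_{x_n,R_n}^{-1}\theta_{y,K}$ and its inverse are bounded independently of $n$ and $y$. So $|\theta_{y,K}|$ is comparable to $\lambda_n=|\theta_{x_n,R_n}|$.

Since $\iota$ is a QI, we conclude that there are $C$ and $c>0$ such that, for large $n$,
$$
\lambda_n/C\le s_f\le C\lambda_n\quad\text{on the ball of $X$ with center $\iota(x_n)$ and radius }cR_n.
$$
Let $X_\infty$ be an ultralimit of $(X,\iota(x_n))$. The maps $\delta_{1/\lambda_n}(F(x_n)^{-1}f)$ induce a QS homeomorphism $f_\infty:X_\infty\to G$, whose scale function is bounded above and below. By Lemma \ref{scale}, $f_\infty$ is a QI. The maps $y\mapsto\iota(x_n*y)$ induce a QI from $N$ to $X_\infty$. Hence $N$, and with it $X$, is QI to $G$. If $X$ is cocompact, $X_\infty$ is isometric to $X$, and $f_\infty$ is the required homeomorphism.

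This proves Theorem \ref{main}, and therefore Theorems \ref{lie}, \ref{liminal} and \ref{qs}. \qed

\begin{thebibliography}{99}

\bibitem{Au} A. Austin, \emph{The contact mappings of a flat $(2,3,5)$-distribution}, Ann. Global Anal. Geom. 60 (2021).

\bibitem{AL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

\bibitem{BoK} M. Bonk, B. Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. 61 (2002).

\bibitem{Br} E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014).

\bibitem{BK} D. Burago, B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998).

\bibitem{CS} T. Coulhon, L. Saloff-Coste, \emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana 11 (1995).

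\bibitem{CO} M. Cowling, A. Ottazzi, \emph{Global contact and quasiconformal mappings of Carnot groups}, Conform. Geom. Dyn. 19 (2015).

\bibitem{DR} B. Doubrov, O. Radko, \emph{Graded nilpotent Lie algebras of infinite type}, J. Lie Theory 20 (2010).

\bibitem{FLDNGOP} K. F\"assler, E. Le Donne, S. Nicolussi Golo, A. Ottazzi, P. Pansu, \emph{Quasi-conformal VS quasi-isometric equivalence in spaces with controlled growth}, arXiv:2510.12161.

\bibitem{GK} T. Gotfredsen, D. Kyed, \emph{Cohomological induction and uniform measure equivalence}, Fund. Math. 255 (2021).

\bibitem{H} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{HK} J. Heinonen, P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998).

\bibitem{J} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).

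\bibitem{KMX} B. Kleiner, S. M\"uller, X. Xie, \emph{Sobolev mappings between nonrigid Carnot groups}, arXiv:2112.01866.

\bibitem{LDX} E. Le Donne, X. Xie, \emph{Rigidity of fiber-preserving quasisymmetric maps}, Rev. Mat. Iberoam. 32 (2016).

\bibitem{Le} J. Lelmi, \emph{On the smoothness of $C^1$-contact maps between Carnot groups in the rigid case}, preprint, 2020.

\bibitem{Lo} V. Losert, \emph{On the structure of groups with polynomial growth}, Math. Z. 195 (1987).

\bibitem{OW} A. Ottazzi, B. Warhurst, \emph{Contact and 1-quasiconformal maps on Carnot groups}, J. Lie Theory 21 (2011).

\bibitem{P83} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983).

\bibitem{P89} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989).

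\bibitem{PT} P. Pansu, F. Tripaldi, \emph{Higher degree obstructions to quasiconformal equivalence}, arXiv:2607.11331.

\bibitem{Pr} D. Preiss, \emph{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. 91 (1990).

\bibitem{Sa} R. Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. 16 (2006).

\bibitem{Sh} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004).

\bibitem{T} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970).

\end{thebibliography}

\end{document}
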